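\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ff}{\operatorname{ff}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\op}{\mathrm{op}}
\numberwithin{equation}{section}

\title{Tournaments and the Frankl--F\"uredi problem\\ for $4$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl and F\"uredi asked how many hyperedges a $4$-uniform hypergraph on $n$ vertices can have if any $5$ vertices span $0$ or $2$ of them. We prove that, for all large $n$, the answer is the maximum number of diamonds in a tournament on $n$ vertices. For the Tur\'an problem, in which $5$ vertices span at most $2$ hyperedges, we show that every extremal hypergraph comes from a tournament when $n$ is large and close to the order of a skew Hadamard matrix. This gives an infinite family of exact Tur\'an numbers with $n\equiv 2\pmod 4$. We also show that the corresponding formula fails for infinitely many $n\equiv 1\pmod 4$, which disproves a conjecture of Belkouche, Boussa\"iri, Lakhlifi and Zaidi.
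\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Tur\'an number} $\ex(n,\cF)$ of an $r$-uniform hypergraph $\cF$ is the largest size of an $r$-uniform hypergraph on $n$ vertices with no copy of $\cF$. For $r\ge3$ it is rarely known, even asymptotically. A much studied example is the hypergraph with $r+1$ vertices and $3$ hyperedges; see \cite{GS2,PYZ,Sid} for general $r$. Here we take $r=4$, put $\cF=\{1234,1235,1245\}$ and write $\ex(n)=\ex(n,\cF)$.

Frankl and F\"uredi \cite{FF} classified the $3$-uniform hypergraphs in which any $4$ vertices span $0$ or $2$ hyperedges, and asked how large the analogous $r$-uniform hypergraphs can be. Call a $4$-uniform hypergraph an \emph{FF-hypergraph} if any $5$ vertices span $0$ or $2$ hyperedges, and let $\ff(n)$ be the largest size of an FF-hypergraph on $n$ vertices.

A \emph{diamond} is a tournament on $4$ vertices with exactly one cyclic triangle; the fourth vertex then dominates, or is dominated by, the other three. Baber (see \cite{GS}) observed that the diamonds of any tournament $T$ form an FF-hypergraph $\cH_T$. If $\delta(n)$ is the largest number of diamonds in a tournament on $n$ vertices, then
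\begin{equation}\label{eq:chain}
\delta(n)\le \ff(n)\le \ex(n)\le \beta(n):=\frac{n}{16}\binom n3 .
\end{equation}
Gunderson and Semeraro \cite{GS} obtained the last inequality from an argument of de Caen \cite{dC}. Their main theorem is a construction showing that equality holds throughout when $n=q+1$ for a prime power $q\equiv3\pmod4$.

Recall that a $\pm1$ matrix $H$ of order $N$ is \emph{skew Hadamard} if $HH^\tp=NI$ and $H+H^\tp=2I$. Such matrices exist for $N=q+1$ as above, and Seberry conjectured that they exist whenever $4\mid N$; see \cite{DKKOS}. Belkouche, Boussa\"iri, Lakhlifi and Zaidi \cite{BBLZ1,BBLZ} extended the construction of \cite{GS} to every skew Hadamard matrix. Deleting at most three vertices from the resulting hypergraph leaves $n$ vertices and
\begin{equation}\label{eq:formula}
\frac{N}{4(N-3)}\binom n4\quad\text{hyperedges, where } N=4\lceil n/4\rceil .
\end{equation}
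For $n\equiv0,3\pmod 4$, de Caen's count shows that this is optimal. For $n\equiv2\pmod4$, it is proved in \cite{BBLZ} to be optimal \emph{among tournaments}, and the same is conjectured there for $n\equiv1\pmod4$. In these two cases de Caen's count does not give a matching bound for $\ff(n)$ or $\ex(n)$.

Our main result compares the first three terms of \eqref{eq:chain} directly.

\begin{theorem}\label{thm:main}
The following hold for all sufficiently large $n$.
\begin{itemize}
\item[(a)] $\ff(n)=\delta(n)$.
\item[(b)] If $\ex(n)\ge\beta(n)-n^2/10$, then every $\cF$-free hypergraph with $n$ vertices and $\ex(n)$ hyperedges is $\cH_T$ for some tournament $T$.
\end{itemize}
Furthermore, $\beta(n)-\ex(n)=(1-o(1))(\beta(n)-\delta(n))$ as $n\to\infty$.
\end{theorem}

The hypothesis in (b) holds for large $n$ whenever a skew Hadamard matrix has order between $n-1$ and $n+3$. Under Seberry's conjecture it therefore holds for all large $n$. Some lower bound on $n$ is needed in (b), since a design on $12$ points associated with the Mathieu group $\mathrm M_{11}$ is extremal and does not come from a tournament \cite{GS}.

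\begin{corollary}\label{cor:values}
Let $n$ be sufficiently large.
\begin{itemize}
\item[(a)] If $n\equiv0\pmod4$, then $\ex(n)=\beta(n)$ if and only if there is a skew Hadamard matrix of order $n$.
\item[(b)] If $n\equiv3\pmod4$, then $\ex(n)\le\frac1{96}n(n-1)(n-3)(n+1)$, with equality if and only if there is a skew Hadamard matrix of order $n+1$.
\item[(c)] If $n\equiv2\pmod4$, then $\ex(n)\le\frac1{96}n(n-2)(n-3)(n+2)$, with equality if there is a skew Hadamard matrix of order $n+2$.
\item[(d)] If $n\equiv1\pmod4$, then $\ex(n)\le\beta(n)-(4-\sqrt5-o(1))\,n^2/32$.
\end{itemize}
\end{corollary}

In particular, for all large prime powers $q\equiv3\pmod4$,
\[
\ex(q-1)=\frac{(q+1)(q-1)(q-3)(q-4)}{96}.
\]
Part (a) reduces the question in \cite{GS} on the existence of extremal $3$-designs, for large $n$, to Seberry's conjecture. We include it for completeness: it also follows by applying the exact codegree theorem of Falgas-Ravry, Pikhurko, Vaughan and Volec \cite{FPVV} to the link of a vertex.

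One might now expect \eqref{eq:formula} to be the answer in all four residue classes. This is false, even for tournaments.

\begin{theorem}\label{thm:counter}
If there is a skew Hadamard matrix of order $m\ge8$ and $n=2m+1$, then
\[
\delta(n)\ge\frac{(n-1)(n-2)(n-3)(n+3)}{96}+\frac{n-13}{2}.
\]
\end{theorem}

The first term is \eqref{eq:formula}, so this disproves \cite[Conjecture 17]{BBLZ}. For example, $\delta(17)\ge702$, whereas the conjectured maximum is $700$.

The proof of Theorem \ref{thm:main} follows the stability method. It starts from the following theorem, whose proof is computer-assisted. Here $K_4^-$ is the $3$-uniform hypergraph with $4$ vertices and $3$ hyperedges.

\begin{theorem}[Falgas-Ravry, Pikhurko, Vaughan and Volec \cite{FPVV}]\label{thm:FPVV}
Let $G$ be a $K_4^-$-free $3$-uniform hypergraph on $n$ vertices in which every pair lies in at least $n/4-o(n)$ hyperedges. Then $G$ differs in $o(n^3)$ triples from the set of cyclic triangles of some tournament on the same vertices.
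\end{theorem}

The work lies in passing from this approximate statement to an exact one without knowing the optimal tournaments. In particular, we must allow for pairs of vertices with almost identical neighbourhoods.

Section \ref{sec:tourn} collects facts about tournaments. In Section \ref{sec:stab} we show that an extremal hypergraph is close to some $\cH_T$, both globally and locally. Section \ref{sec:extremal} completes the proof of Theorem \ref{thm:main}. Corollary \ref{cor:values} and Theorem \ref{thm:counter} are proved in Section \ref{sec:values}, and Section \ref{sec:open} describes what remains open.

\section{Tournaments}\label{sec:tourn}

We identify a hypergraph $\mathcal G$ with its set of hyperedges, write $abc$ for $\{a,b,c\}$, and let $d_{\mathcal G}(X)$ be the number of hyperedges containing $X$. We abbreviate $d_{\cH_T}$ to $d_T$. The Euclidean and Frobenius norms are denoted by $\|\cdot\|$, and the operator norm by $\|\cdot\|_\op$.

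Let $T$ be a tournament on a set $V$ of size $n$. Let $S$ be the skew-symmetric matrix with $S_{xy}=1$ when $x\to y$, and put
\[
E=SS^\tp-(n-1)I,\qquad \rho_v=\sum_xE_{vx}^2 .
\]
The matrix $E$ has zero diagonal, and $E=0$ exactly when $S+I$ is skew Hadamard.

\emph{Switching} $T$ means reversing all arcs between a set and its complement. This conjugates $S$ by a diagonal $\pm1$ matrix and leaves $\cH_T$ unchanged \cite{GS}. By switching, any vertex can be made a source and any triple can be made cyclic.

\begin{definition}
The \emph{sides} of a pair $uv$ are the two subsets of $V\setminus uv$ on which $z\mapsto S_{uz}S_{vz}$ equals $1$ and $-1$. Call them $A$ and $D$, labelled so that $|D|\le|A|$. To \emph{normalise at $uv$} is to switch so that $u\to A\cup D$ and $D\to v\to A$. After this, $E_{uv}=|A|-|D|$.

Given a triple $X$, switch so that $X$ is cyclic. Let $V_0$ be the set of $a\notin X$ for which the three entries $S_{ax}$, $x\in X$, are equal. For $x\in X$, let $V_x$ be the set of $a\notin X$ for which $S_{ax}$ differs from the other two.
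\end{definition}

The formula for $|\cH_T|$ in the next lemma is from \cite{BBLZ}.

\begin{lemma}\label{lem:deg}
\begin{itemize}
\item[(a)] $d_T(v)=\frac14\binom n3-\frac18\rho_v$ for every $v$. Hence $|\cH_T|=\beta(n)-\frac1{32}\|E\|^2$.
\item[(b)] Normalise at $uv$. The diamonds containing $uv$ are the sets $uvab$ with $a\in A$, $b\in D$ and $S_{ab}=S_{uv}$. If $a$ lies in one side, $b,c$ lie in the other and $S_{ab}\ne S_{ac}$, then $uabc$ or $vabc$ is a diamond.
\item[(c)] Let $X=xyz$. Then $X\cup\{a\}$ is a diamond if and only if $a\in V_0$. If $X$ is cyclic, then $E_{xy}=n-4-2|V_x\cup V_y|$. In general,
\[
4d_T(xyz)=n-S_{xz}S_{yz}E_{xy}-S_{yx}S_{zx}E_{yz}-S_{zy}S_{xy}E_{zx}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Make $v$ a source. The diamonds containing $v$ correspond to the cyclic triangles of $T-v$, and $E_{vx}$ is the out-degree minus the in-degree of $x$ in $T-v$. By the classical formula (see \cite{Moon}), a tournament on $k$ vertices with these differences equal to $s_1,\dots,s_k$ has $(k^3-k)/24-\sum s_i^2/8$ cyclic triangles. This gives the first claim, and summing over $v$ gives the second.

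(b) If $u\to v$, then $u$ is a source, so $uvab$ is a diamond exactly when $vab$ is cyclic. If $v\to u$, switch at $v$ first. For the last claim, exactly one of $uvab,uvac,uvbc$ is a diamond, so $uvabc$ contains a second one.

(c) Suppose that $X$ is cyclic. The first two claims follow from the definitions. Adding the formulas for the three pairs gives $4|V_0|=n+E_{xy}+E_{yz}+E_{zx}$. This is the displayed identity, both sides of which are invariant under switching.
\end{proof}

For a $4$-set $Q$ that is not a diamond, let $t(Q)$ be the number of vertices $z$ such that $Q\cup\{z\}$ contains two diamonds. Each such vertex is an obstacle to adding $Q$ to $\cH_T$.

\begin{lemma}\label{lem:t}
Let $Q$ be a $4$-set that is not a diamond.
\begin{itemize}
\item[(a)] $t(Q)\ge n/2-\max_{x,y\in Q}|E_{xy}|-4$.
\item[(b)] There is an absolute constant $\gamma>0$ such that $t(Q)\ge\gamma n$ whenever $n$ is large and $\|E\|^2\le3.25n^2$.
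\end{itemize}
\end{lemma}

\begin{proof}
Switch and label so that $Q=1234$ and $i\to j$ for $i<j$. For $z\notin Q$ put $z_i=S_{zi}$. If $i<j<k$, then $zijk$ is a diamond exactly when $z_i=-z_j=z_k$. So $z$ is counted by $t(Q)$ exactly when $z_1,z_2,z_3,z_4$ has at least two sign changes. The form $z_1z_2+z_2z_3+z_3z_4-z_1z_4$ equals $-2$ in that case and $2$ otherwise. Therefore
\begin{equation}\label{eq:form}
\sum_{z\notin Q}(z_1z_2+z_2z_3+z_3z_4-z_1z_4)=2(n-4)-4t(Q).
\end{equation}
Since $\sum_zz_iz_j$ is within $2$ of $E_{ij}$, part (a) follows.

For (b), suppose that $t(Q)=o(n)$ along a sequence of counterexamples. Write
\[
S=\begin{pmatrix}S_1&C\\-C^\tp&L\end{pmatrix},
\]
where $L$ is indexed by $Q$. Let $\lambda_1\ge\dots\ge\lambda_4\ge0$ be the eigenvalues of $C^\tp C/n$; their sum is $4-o(1)$. The matrix of the quadratic form in \eqref{eq:form} has eigenvalues $\pm1/\sqrt2$, each twice. So $\lambda_1+\lambda_2-\lambda_3-\lambda_4\ge2\sqrt2-o(1)$, and hence
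\[
\lambda_1+\lambda_2\ge2+\sqrt2-o(1),\qquad \lambda_3+\lambda_4\le2-\sqrt2+o(1).
\]
Terms of norm $O(\sqrt n)$ in the block form of $E$ can be discarded, giving
\[
\|E\|^2=\|S_1S_1^\tp+CC^\tp-nI\|^2+2\|S_1C\|^2+\|C^\tp C-nI\|^2+o(n^2).
\]
Choose orthonormal $w_1,\dots,w_4$ with $CC^\tp=n\sum\lambda_iw_iw_i^\tp$, and put $s_i=\|S_1w_i\|^2/n$. Bound the first term from below using its diagonal entries at the $w_i$. Then $\|E\|^2/n^2\ge\sum\phi_i-o(1)$, where
\[
\phi_i=(s_i+\lambda_i-1)^2+2s_i\lambda_i+(\lambda_i-1)^2=(s_i+2\lambda_i-1)^2+1-2\lambda_i^2 .
\]
The first expression gives $\phi_i\ge2\max(\lambda_i-1,0)^2$, so $\phi_1+\phi_2\ge2-o(1)$. The second gives $\phi_3+\phi_4\ge2-2(2-\sqrt2)^2-o(1)$. The total is at least $8\sqrt2-8-o(1)>3.3$, a contradiction.
\end{proof}

\section{Stability}\label{sec:stab}

In this section and the next, $n$ runs through an infinite sequence. For each $n$, let $\cH$ be a hypergraph on a set $V$ of size $n$ that is either $\cF$-free of size $\ex(n)$ or an FF-hypergraph of size $\ff(n)$. We write $d$ for $d_\cH$. All error terms are uniform in the vertices and sets under consideration.

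By the prime number theorem in arithmetic progressions, there is a skew Hadamard matrix of order $N=n+k$ with $0\le k=o(n)$. Deleting $k$ vertices from its tournament gives $E=kI-CC^\tp$, where $C$ is an $n\times k$ matrix with entries $\pm1$ and $\|C\|_\op^2\le N$. Thus $\|E\|^2\le\|CC^\tp\|^2\le kN^2$, and
\begin{equation}\label{eq:def}
\beta(n)-|\cH|\le\beta(n)-\delta(n)\le kN^2/32=o(n^3).
\end{equation}

Next we use Zykov symmetrisation. Replace a vertex $v$ by a copy of another vertex $w$, with no hyperedge containing both $w$ and its copy. This preserves both of our classes of hypergraphs, so $d(v)\ge d(w)-d(vw)$. Comparing with a vertex of maximum degree and using \eqref{eq:def}, we get
\begin{equation}\label{eq:clone}
d(v)\ge\frac14\binom n3-\max_{w\ne v}d(vw)-o(n^2)\quad\text{for every }v.
\end{equation}

\begin{lemma}\label{lem:global}
There is a tournament $T$ on $V$ with $|\cH\setminus\cH_T|=o(n^4)$.
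\end{lemma}

\begin{proof}
We use de Caen's count. Let $U$ be the number of $5$-sets spanning exactly one hyperedge, and let $X$ range over triples. Then $\sum d(X)=4|\cH|$ and $\sum d(X)^2=\sum_{Q\in\cH}\sum_{X\subset Q}d(X)=n|\cH|-U$. Hence
\[
\sum_X\bigl(d(X)-n/4\bigr)^2+U=n\bigl(\beta(n)-|\cH|\bigr)=o(n^4).
\]
Choose $v$ such that the triples containing $v$ contribute at most $\eta^3n^3$ to the sum, where $0<\eta=o(1)$. At most $\eta n$ of these triples have degree below $n/4-\eta n$. Delete their vertices from the link of $v$. What remains is $K_4^-$-free, and each of its pairs lies in at least $n/4-3\eta n$ hyperedges. By Theorem \ref{thm:FPVV}, the link of $v$ differs in $o(n^3)$ triples from the set of cyclic triangles of a tournament $T$ on $V$.

All but at most $U$ hyperedges avoiding $v$ contain exactly one triple of the link. So all but $o(n^4)$ hyperedges contain exactly one cyclic triangle of $T$.
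\end{proof}

From now on, choose $T$ to \emph{minimise} $|\cH\setminus\cH_T|$. Call the members of $\cB=\cH\setminus\cH_T$ \emph{bad} and those of $\cM=\cH_T\setminus\cH$ \emph{missing}. The maximality of $\cH$ and Lemma \ref{lem:deg}(a) give
\begin{equation}\label{eq:BM}
|\cM|\le|\cB|=o(n^4),\qquad \tfrac1{32}\|E\|^2=\beta(n)-|\cH|+|\cB|-|\cM|.
\end{equation}
Thus $\|E\|=o(n^2)$ and $\|S\|_\op=o(n)$. This has two standard consequences, valid in every switching of $T$.
\begin{itemize}
\item[(Q1)] For disjoint sets $Y,Z$, there are $\frac12|Y||Z|+o(n^2)$ arcs from $Y$ to $Z$.
\item[(Q2)] For any $Y$, all but $o(n^2)$ arcs form a cyclic triangle with $|Y|/4+o(n)$ vertices of $Y$.
\end{itemize}
Indeed, (Q1) holds because $\mathbf 1_Y^\tp S\mathbf 1_Z=o(n^2)$. For (Q2), let $P$ be the coordinate projection onto $Y$. Four times the count for an arc $a\to b$ is $|Y|+(S\mathbf 1_Y)_b-(S\mathbf 1_Y)_a+(SPS)_{ba}+O(1)$. Now use $\|S\mathbf 1_Y\|=o(n^{3/2})$ and $\|SPS\|\le\|S\|_\op\|S\|=o(n^2)$.

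We next examine vertices, pairs and triples in turn.

\begin{lemma}\label{lem:vertex}
Every vertex $v$ satisfies $d_\cB(v)+d_\cM(v)=o(n^3)$.
\end{lemma}

\begin{proof}
Let $L$ be the link of $v$. By \eqref{eq:clone}, $|L|\ge(\frac14-o(1))\binom n3$. Let $g(a,b,c)=S_{ab}S_{bc}S_{ca}$ be the oriented two-graph of $T$.

Fix a pair $ab\subset V\setminus\{v\}$ with sides $A,D$, and let $Z=\{c:abc\in L\}$. The function $g(a,b,\cdot)$ is constant on each side. No hyperedge of $\cH$ consists of $a,b$ and two vertices of $Z$. So Lemma \ref{lem:deg}(b) and (Q1) give
\[
\tfrac12|Z\cap A||Z\cap D|\le d_\cM(ab)+o(n^2).
\]
By Cauchy--Schwarz, the sum of $\min(|Z\cap A|,|Z\cap D|)$ over all pairs $ab$ is $o(n^3)$. Let $\tau_{ab}$ be the majority value of $g(a,b,\cdot)$ on $Z$, breaking ties so that $\tau_{ba}=-\tau_{ab}$. Put $\sigma(a,b,c)=\tau_{ab}+\tau_{bc}+\tau_{ca}$. Then $\sigma=3g$ on all but $o(n^3)$ triples of $L$.

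We now sum $(g+\sigma)^2$ over all unordered triples of $V\setminus\{v\}$. Grouping by pairs gives $|\sum g\sigma|\le\sum_{ab}(|E_{ab}|+1)=o(n^3)$. Also, $\sigma^2$ equals $9$ on the at most $\frac14\binom n3$ cyclic triangles of the tournament $\tau$, and equals $1$ elsewhere. Hence
\[
\sum(g+\sigma)^2\le(4+o(1))\binom n3 .
\]
The triples of $L$ already contribute $(4-o(1))\binom n3$, so $\sigma=-g$ on all but $o(n^3)$ of the others. Each of the equations $\sigma=3g$ and $\sigma=-g$ implies $\tau_{ab}\tau_{bc}\tau_{ca}=S_{ab}S_{bc}S_{ca}$. Choose $c$ for which this identity fails for only $o(n^2)$ pairs $ab$. For the remaining pairs, $\tau_{ab}=y_ay_bS_{ab}$, where $y_a=\tau_{ca}S_{ca}$.

Thus some switching of $T-v$ differs from $\tau$ in $o(n^2)$ arcs, and in this switching all but $o(n^3)$ triples of $L$ are cyclic. Add $v$ as a source. The new tournament has the same diamonds as $T$ away from $v$, and only $o(n^3)$ hyperedges at $v$ are not diamonds. The choice of $T$ gives $d_\cB(v)=o(n^3)$. Finally, $d_\cM(v)=d_T(v)-d(v)+d_\cB(v)=o(n^3)$ by Lemma \ref{lem:deg}(a).
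\end{proof}

\begin{lemma}\label{lem:pair}
For every pair $uv$, the graph $G=\{ab:uvab\in\cH\}$ has $o(n^2)$ edges inside each side of $uv$, and
\[
d_\cB(uv)\le\tfrac13d_\cM(uv)+o(n^2).
\]
\end{lemma}

\begin{proof}
Normalise at $uv$ and let $Y\in\{A,D\}$. If $abc\subset Y$ is cyclic, then $uabc$ and $vabc$ are diamonds. If also $ab\in G$, then one of them is missing. By Lemma \ref{lem:vertex} and (Q2), $|G[Y]|\,|Y|=o(n^3)$. As $|G[Y]|\le|Y|^2$, we get $|G[Y]|=o(n^2)$.

Split the edges of $G$ between $A$ and $D$ into $G^+$, those that form diamonds with $uv$, and $G^-$, the rest. Reversing the arc $uv$ interchanges these sets, so $|G^-|\le|G^+|$ by the choice of $T$. By Lemma \ref{lem:deg}(b), an edge of $G^+$ and an edge of $G^-$ with a common vertex determine a missing set containing $u$ or $v$. Hence $\sum_zd_{G^+}(z)d_{G^-}(z)=o(n^3)$, and so $\sum_z\min(d_{G^+}(z),d_{G^-}(z))=o(n^2)$.

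It follows that there are partitions $A=A^+\cup A^-$ and $D=D^+\cup D^-$ such that all but $o(n^2)$ edges of $G^\pm$ join $A^\pm$ to $D^\pm$. By (Q1), $|G^\pm|\le\frac12|A^\pm||D^\pm|+o(n^2)$. Cauchy--Schwarz now gives
\[
\tfrac12|A||D|\ge\Bigl(\sqrt{|G^+|}+\sqrt{|G^-|}\Bigr)^2-o(n^2)\ge|G^+|+3|G^-|-o(n^2).
\]
The lemma follows, since $d_\cM(uv)=\frac12|A||D|-|G^+|+o(n^2)$ and $d_\cB(uv)=|G^-|+o(n^2)$.
\end{proof}

\begin{lemma}\label{lem:triple}
Let $X=xyz$, and put $Y_i=\{a\in V_i:X\cup\{a\}\in\cH\}$ for $i\in\{0,x,y,z\}$. Then $d_\cB(X)=|Y_x|+|Y_y|+|Y_z|$, and
\[
|Y_z|\Bigl(|Y_0|+\tfrac12|V_x\cup V_y|\Bigr)\le d_\cM(xy)+d_\cM(yz)+d_\cM(zx)+o(n^2).
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:deg}(c). Let $a\in Y_z$. If $b\in Y_0$, then $X\cup\{b\}$ is a diamond, and the other diamond in $X\cup\{a,b\}$ is missing.

The sets $Y_z$ and $V_x\cup V_y$ lie in opposite sides of $xy$. By (Q1), $xyab$ is a diamond for $\frac12|Y_z||V_x\cup V_y|+o(n^2)$ choices of $a\in Y_z$ and $b\in V_x\cup V_y$. For each of them, $X\cup\{a,b\}$ contains two diamonds and the bad hyperedge $X\cup\{a\}$, so one of the diamonds is missing.

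In both cases the missing set consists of $a$, $b$ and two vertices of $X$, which gives the inequality.
\end{proof}

\begin{lemma}\label{lem:light}
Let $\alpha,\varepsilon>0$. At most $4\varepsilon|\cM|/\alpha$ bad hyperedges $Q$ satisfy both $t(Q)\ge\alpha n$ and $d_\cB(X)\le\varepsilon n$ for every triple $X\subset Q$.
\end{lemma}

\begin{proof}
Each such $Q$ shares a triple with at least $\alpha n$ missing sets. Each missing set shares a triple with at most $4\varepsilon n$ such $Q$.
\end{proof}

\begin{proposition}\label{prop:small}
We have $|\cB|=o(\|E\|^2)$, and so $\beta(n)-|\cH|=(1-o(1))\|E\|^2/32$.
\end{proposition}

\begin{proof}
Put $\eta=10^{-4}$. Let $\Gamma$ be the graph of pairs $uv$ with $|E_{uv}|\ge n/3$ or $d_\cM(uv)\ge\eta n^2$. Then $n^2|\Gamma|=O(|\cM|+\|E\|^2)$. Since $\rho_v\le n\|S\|_\op^2=o(n^3)$ and $d_\cM(v)=o(n^3)$, the maximum degree of $\Gamma$ is $o(n)$. So each pair of $\Gamma$ lies in only $o(n^2)$ sets of size $4$ that contain another pair of $\Gamma$. By Lemma \ref{lem:pair}, the number of bad hyperedges containing a pair of $\Gamma$ is at most
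\[
\sum_{uv\in\Gamma}\Bigl(\tfrac13d_\cM(uv)+o(n^2)\Bigr)\le\tfrac13|\cM|+o(n^2)|\Gamma|.
\]

Let $Q$ be any other bad hyperedge. Lemma \ref{lem:t}(a) gives $t(Q)\ge n/7$. For each triple $xyz\subset Q$, Lemma \ref{lem:deg}(c) gives $|V_x\cup V_y|\ge n/3-2$, so $|Y_z|\le(18\eta+o(1))n$ by Lemma \ref{lem:triple}. By symmetry, $d_\cB(xyz)\le55\eta n$. Lemma \ref{lem:light} shows that there are at most $1540\eta|\cM|\le|\cM|/6$ such $Q$.

Altogether, $|\cB|\le\frac12|\cM|+o(|\cM|+\|E\|^2)$. Now apply \eqref{eq:BM}.
\end{proof}

Since $\|E\|^2/32\ge\beta(n)-\delta(n)\ge\beta(n)-\ex(n)$, this proves the last assertion of Theorem \ref{thm:main}.

\section{Extremal hypergraphs}\label{sec:extremal}

In both parts of Theorem \ref{thm:main} we shall first show that
\begin{equation}\label{eq:pairs}
d_\cB(uv)+d_\cM(uv)=o(n^2)\quad\text{for every pair }uv.
\end{equation}
Given this, Lemma \ref{lem:deg}(b) and (Q1) show that $d(uv)\le n^2/8+o(n^2)$. Then \eqref{eq:clone} and Lemma \ref{lem:deg}(a) give
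\begin{equation}\label{eq:rho}
\rho_v\le n^2+8d_\cB(v)+o(n^2)\quad\text{for every }v.
\end{equation}
The triples that can still lie in many bad hyperedges are described by the next lemma.

\begin{lemma}\label{lem:twin}
Suppose that $\rho_x\le(1+o(1))n^2$ for all $x$, and that the triple $uvb$ has $|V_u\cup V_v|=o(n)$. Normalise at $uv$, and for $x\in D$ put $K_x=\{a\in A:uvax\in\cH_T\}$.
\begin{itemize}
\item[(a)] We have $|D|=o(n)$, $E_{uv}=(1-o(1))n$ and $E_{ux},E_{vx}=o(n)$ for all $x\ne u,v$. Moreover, $b\in D$.
\item[(b)] For $x\in D$ we have $|K_x|=n/2+o(n)$.
\item[(c)] For distinct $x,y\in D$ we have $|K_y\setminus K_x|=(n-E_{xy})/4+o(n)$. If $a\in K_y\setminus K_x$ and $uvax,uvay\in\cH$, then $uaxy$ or $vaxy$ is missing.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{lem:deg}(c) gives $|E_{uv}|=(1-o(1))n$, so $|D|=o(n)$. The bounds on $\rho_u$ and $\rho_v$ force all other entries in these two rows to be $o(n)$. Applying Lemma \ref{lem:deg}(c) to the pair $ub$ gives $|V_b|=n/2+o(n)$, so $d_T(uvb)=|V_0|=n/2+o(n)$. If $b$ were in $A$, this degree would be at most $|D|$. This proves (a).

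By Lemma \ref{lem:deg}(b), the indicator of $K_x$ on $A$ is $(1+S_{uv}S_{ax})/2$. The two counts follow from $\sum_{a\in A}S_{ax}=-E_{ux}+o(n)$ and $\sum_{a\in A}S_{ax}S_{ay}=E_{xy}+o(n)$. For the last claim, one of $uaxy,vaxy$ is a diamond by Lemma \ref{lem:deg}(b), and $uvaxy$ already spans two other hyperedges.
\end{proof}

Lemmas \ref{lem:triple}, \ref{lem:light} and \ref{lem:twin} do not use the minimality of $T$, except through (Q1).

\subsection{At most two hyperedges on five vertices}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Take $\cH$ from a sequence of counterexamples. Proposition \ref{prop:small} gives $\|E\|^2\le(3.2+o(1))n^2$ and $|\cM|\le|\cB|=o(n^2)$. So \eqref{eq:pairs} holds, and \eqref{eq:rho} gives $\rho_v\le(1+o(1))n^2$ for every $v$.

Let $\gamma$ be the constant in Lemma \ref{lem:t}(b), and call a triple $X$ \emph{heavy} if $d_\cB(X)>\gamma n/400$. By Lemma \ref{lem:light}, at most $|\cM|/100$ bad hyperedges contain no heavy triple. We claim that at most $(0.98+o(1))|\cM|$ contain one. Since $|\cM|\le|\cB|$, the claim forces $\cB=\cM=\emptyset$, which proves the theorem.

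We may suppose that a heavy triple exists. By Lemma \ref{lem:triple}, any heavy triple can be written as $uvb$ with $|V_u\cup V_v|=o(n)$ and $|Y_0|=o(n)$, so Lemma \ref{lem:twin} applies. The pair $uv$ contributes $(2-o(1))n^2$ to $\|E\|^2$, so every other pair has $|E_{xy}|<0.8n$. Hence $uv$ is the same for all heavy triples, and each of them is $uvb$ for some $b\in D$.

For $x\in D$, let $p^+(x)$ and $p^-(x)$ count the vertices $a$ with $uvax\in\cH$ in $K_x$ and in $A\setminus K_x$, respectively. Reversing the arc $uv$ interchanges $p^+$ and $p^-$. It affects only $|A||D|=o(n^2)$ sets of size $4$ and changes $E$ by a matrix of norm $O(\sqrt n)$, so everything in the preceding two paragraphs remains valid. We may therefore assume that some $c\in D$ has $p^+(c)\ge p^-(x)$ for all $x\in D$.

Let $uvb$ be heavy. Then $p^+(b)=o(n)$, and
\[
d_\cB(uvb)=p^-(b)+o(n)\le n/2+o(n).
\]
Assign to $b$ the $(\frac12-o(1))n$ missing sets $uvab$ with $a\in K_b$.

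If $p^-(b)>0.49n$, we assign some more. In this case $p^+(c)>0.49n$, so $c\ne b$. By Lemma \ref{lem:twin}(c), $|K_c\setminus K_b|\ge(0.05-o(1))n$. All but $(0.02+o(1))n$ vertices $a$ of this set satisfy $uvab,uvac\in\cH$, and each such vertex gives a missing set $uabc$ or $vabc$. Assign these sets to $b$ as well, for a total of at least $(0.53-o(1))n$.

In both cases, $d_\cB(uvb)$ is at most $0.98+o(1)$ times the number of sets assigned to $b$. No set is assigned twice, so the claim follows.
\end{proof}

\subsection{Zero or two hyperedges on five vertices}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\cH$ be an FF-hypergraph of size $\ff(n)$, and put $\Delta=\cB\cup\cM$. Every $5$-set contains an even number of members of $\Delta$. By \eqref{eq:def} and Proposition \ref{prop:small}, $\|E\|^2=o(n^3)$. We show that $|\cB|\le|\cM|$ for large $n$.

\medskip\noindent\emph{Step 1: pairs.}
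Fix $uv$ and consider the graph $\{ab:uvab\in\Delta\}$. By parity and Lemma \ref{lem:vertex}, only $o(n^3)$ triples span an odd number of its edges. Choose a vertex lying in $o(n^2)$ such triples. Up to $o(n^2)$ edges, the graph is complete bipartite between the neighbours and the non-neighbours of this vertex.

By Lemma \ref{lem:pair}, the graph has $o(n^2)$ edges inside each side of $uv$. So either it has $o(n^2)$ edges in total, or it contains all but $o(n^2)$ pairs between $A$ and $D$. In the second case $d_\cB(uv)=d_\cM(uv)+o(n^2)$ by (Q1), and Lemma \ref{lem:pair} shows that both are $o(n^2)$. This proves \eqref{eq:pairs}.

\medskip\noindent\emph{Step 2: triples.}
Let $X$ be a triple. If $X\cup\{a\}\in\Delta$ and $X\cup\{b\}\notin\Delta$, then by parity some member of $\Delta$ consists of $a,b$ and two vertices of $X$. By \eqref{eq:pairs}, $d_\Delta(X)$ is therefore either $o(n)$ or $n-o(n)$. Let $\cX$ be the set of triples of the second kind. Each pair lies in $o(n)$ members of $\cX$, again by \eqref{eq:pairs}.

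We claim that
\begin{equation}\label{eq:cob}
\Delta=\{Q: Q\text{ is a $4$-set containing an odd number of members of }\cX\}.
\end{equation}
The symmetric difference of these two families has an even number of members in every $5$-set, and every triple has degree $o(n)$ in it. Any member would share a triple with at least $n-4$ others, so the symmetric difference is empty.

\medskip\noindent\emph{Step 3: close pairs.}
Call a pair $uv$ \emph{close} if $|E_{uv}|\ge0.9n$. There are $o(n)$ close pairs. If $X\in\cX$, then $|Y_x|=|V_x|-o(n)$ for each $x\in X$. Write $X=uvb$, where $V_b$ is the largest of $V_u,V_v,V_b$. Lemma \ref{lem:triple} gives $|V_u\cup V_v|=o(n)$, so $uv$ is close. In particular, $|\cX|=o(n^2)$.

A vertex $w$ lies in $O(\rho_w/n^2)$ close pairs, so $d_\cX(w)\le(1+\rho_w/n^2)\,o(n)$. By \eqref{eq:cob},
\[
d_\cB(w)\le n\,d_\cX(w)+|\cX|=o(\rho_w+n^2).
\]
Now \eqref{eq:rho} gives $\rho_w\le(1+o(1))n^2$. Hence the close pairs are disjoint, and Lemma \ref{lem:twin} applies to every member of $\cX$.

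\medskip\noindent\emph{Step 4: the structure of $\cX$.}
Call a close pair $uv$ \emph{special} if it lies in a member of $\cX$. Normalise at such a pair and put $D'=\{b:uvb\in\cX\}$, so that $\emptyset\ne D'\subseteq D$. For $b\in D'$, the set of $a$ with $uvab\in\cH$ differs from $A\setminus K_b$ in $o(n)$ vertices. For $c\in D\setminus D'$, the corresponding set differs from $K_c$ in $o(n)$ vertices. If $D'=D$, then reversing the arc $uv$ would reduce $|\cB|$. So $D'\ne D$.

Take any $b\in D'$ and $c\in D\setminus D'$. By Lemma \ref{lem:twin}(c),
\[
d_\cM(ubc)+d_\cM(vbc)\ge(n-E_{bc})/4-o(n).
\]
So one of the following holds:
\begin{itemize}
\item[(I)] neither $ubc$ nor $vbc$ is in $\cX$, and $E_{bc}=(1-o(1))n$;
\item[(II)] $ubc$ or $vbc$ is in $\cX$.
\end{itemize}
In both cases $bc$ is close. As close pairs are disjoint, $D'=\{b\}$ and $D=\{b,c\}$. Thus each special pair lies in exactly one member of $\cX$, and its smaller side is a close pair. We call $uv$ of \emph{type I} or \emph{type II} according to the case above.

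A $4$-set containing $uvb$ and another member of $\cX$ contains two close pairs, so it is $uvbc$ and $uv$ has type II. By \eqref{eq:cob}, each member of $\Delta$ therefore contains exactly one member of $\cX$.

\medskip\noindent\emph{Step 5: counting.}
Suppose that $uv$ has type II. Then $bc$ is also special of type II, and its smaller side is $\{u,v\}$. Let $X_1,X_2$ be the two members of $\cX$ in $uvbc$, and let $a\notin uvbc$. Since $S_{ub}=S_{uc}$, and $a$ and $u$ lie in opposite sides of $bc$, we have $S_{ab}\ne S_{ac}$. So $uvabc$ contains two diamonds, by Lemma \ref{lem:deg}(b). It contains at most two hyperedges of $\cH$, and its only members of $\Delta$ are $X_1\cup\{a\}$ and $X_2\cup\{a\}$. These are therefore not both bad. Hence the sets containing $X_1$ or $X_2$ contribute at most $0$ to $|\cB|-|\cM|$.

If $uv$ has type I, the sets containing $uvb$ contribute $n-3-2d_T(uvb)=o(n)$. So, if there are $k$ pairs of type I, then
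\begin{equation}\label{eq:k}
|\cH|-|\cH_T|=|\cB|-|\cM|\le k\cdot o(n).
\end{equation}

It remains to show that $k=0$. Join each pair of type I to its smaller side, if that also has type I. Every subgraph of the resulting graph has at most as many edges as vertices, so there is an independent set of at least $k/3$ pairs. For each pair $uv$ in this set in turn, with $b,c$ as above, reverse the arcs $uc$ and $vc$. When $uv$ is reached, no arc at $u$ or $v$ has been altered, and each entry of $E$ has changed by $O(k)=o(n)$.

Consider the effect of this step, with the tournament normalised at $uv$ just before it. For $x,y\notin uvbc$, the sets $ucxy$ and $vcxy$ exchange their status as diamonds, because $u$ and $v$ have the same arcs to $x$ and $y$. Every other affected $4$-set contains $uvc$, $ubc$ or $vbc$. By Lemma \ref{lem:deg}(c), the degrees of these three triples change, up to $o(n)$, from $(n/2,0,0)$ to $(n/2,n/2,n/2)$. So each step gains $(1-o(1))n$ diamonds.

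If $k>0$, then by \eqref{eq:k} the final tournament has more than $|\cH|=\ff(n)$ diamonds, which is impossible. Hence $k=0$, and $\ff(n)=|\cH|\le|\cH_T|\le\delta(n)$.
\end{proof}

\section{Exact Tur\'an numbers}\label{sec:values}

Suppose that a vertex is added to a tournament on $N$ vertices with matrices $S'$ and $E'$, and that $x\in\{\pm1\}^N$ is the new column. Then
\begin{equation}\label{eq:add}
\|E\|^2=\|E'+xx^\tp-I\|^2+2\|S'x\|^2=\|E'\|^2+4x^\tp E'x+3N(N-1).
\end{equation}
Together with the estimate in \eqref{eq:def}, this shows that $\ex(n)\ge\beta(n)-3(n+3)^2/32$ whenever a skew Hadamard matrix has order between $n-1$ and $n+3$. For large $n$, the hypothesis of Theorem \ref{thm:main}(b) then holds.

\subsection{Upper bounds}

The bounds on $\delta(n)$ used for parts (a)--(c) of Corollary \ref{cor:values} are due to Belkouche, Boussa\"iri, Lakhlifi and Zaidi \cite{BBLZ}. We include the short arguments.

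\begin{proof}[Proof of Corollary \ref{cor:values}]
If $\ex(n)<\beta(n)-n^2/10$, then all the upper bounds hold strictly. Otherwise, Theorem \ref{thm:main}(b) gives $\ex(n)=\beta(n)-\|E\|^2/32$ for some tournament. Part (a) follows at once.

Let $w_x=1$ if $x$ has even in-degree, and $w_x=-1$ otherwise. For $x\ne y$, the entry $E_{xy}$ is the inner product of two rows of the $\pm1$ matrix $S+I$. So, modulo $4$, it is $n$ if $w_x=w_y$ and $n+2$ otherwise. In particular, $w_xw_yE_{xy}\equiv n\pmod4$ when $n$ is odd.

(b) Here $\|E\|^2\ge n(n-1)$, which is the stated bound. If equality holds, then $w_xw_yE_{xy}=-1$ for all $x\ne y$. Adding a vertex with column $w$ gives $E=0$, by \eqref{eq:add}. Conversely, deleting a vertex from a tournament with $E=0$ makes every off-diagonal entry $\pm1$.

(c) Here $|E_{xy}|\ge2$ whenever $x\ne y$ and $w_x=w_y$, so $\|E\|^2\ge2n(n-2)$. Conversely, delete a pair $uv$ from a tournament with $E=0$. The sides of $uv$ have equal size, and the new off-diagonal entries are $\pm2$ within a side and $0$ between the sides. So equality holds.

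(d) Any integer $e\equiv1\pmod4$ satisfies $e^2\ge3-2e$. If $\lambda\ge0$ is the largest eigenvalue of $E$, it follows that
\[
\|E\|^2\ge3n(n-1)-2w^\tp Ew\ge3n(n-1)-2n\lambda .
\]
Since $S$ is skew-symmetric of odd order, $SS^\tp$ is singular and its non-zero eigenvalues have even multiplicity. Hence also $\|E\|^2\ge(n-1)^2+2\lambda^2$. Use the first bound if $\lambda\le(\sqrt5-1)n/2$, and the second otherwise.
\end{proof}

\subsection{A construction for $n\equiv1\pmod4$}

By \eqref{eq:add}, it suffices to find a tournament and a sign vector with $\|E'\|^2+4x^\tp E'x<0$. We begin with Wallis's doubling of a skew Hadamard matrix (see \cite{DKKOS}), reverse three arcs, and then change basis.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $C+I$ be skew Hadamard of order $m$. After switching and relabelling, $C_{12}=C_{23}=C_{31}=1$. In the basis $e_1,\dots,e_m,f_1,\dots,f_m$, let
\[
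R_0=(r_{xy})=\begin{pmatrix}C&C-I\\C+I&-C\end{pmatrix}.
\]
This is the matrix of a tournament, and $R_0R_0^\tp=(2m-1)I$. Put $i=e_1$, $j=f_3$ and $k=f_1$, so that $r_{ij}=r_{ik}=r_{jk}=-1$. Let $R$ be obtained by reversing these three arcs, and put $F=RR^\tp-(2m-1)I$.

Up to symmetry, the only entries of $F$ that can be non-zero are
\[
F_{wi}=2(r_{wj}+r_{wk}),\qquad F_{wj}=2(r_{wk}-r_{wi}),\qquad F_{wk}=-2(r_{wi}+r_{wj})
\]
for $w\notin\{i,j,k\}$. Summing over these $w$, the orthogonality of the columns of $R_0$ gives $\sum r_{wj}r_{wk}=\sum r_{wi}r_{wj}=-1$ and $\sum r_{wi}r_{wk}=1$. So the columns $i,j,k$ of $F$ each have squared norm $8(2m-4)$, and
\[
\|F\|^2=96(m-2).
\]
For $w=f_a$ with $a\ge4$, we have $F_{wi}+F_{wj}+F_{wk}=4(r_{wk}-r_{wi})=-8C_{a1}$. Therefore
\[
z=\sqrt2\,\Bigl(e_1+f_3+f_1+\sum_{a\ge4}C_{a1}f_a\Bigr)\quad\text{satisfies}\quad z^\tp Fz=-32(m-3).
\]

Group the basis into the pairs $(e_1,f_2)$, $(e_2,f_3)$, $(e_3,f_1)$ and $(e_a,f_a)$ for $a\ge4$. We check that each $2\times2$ block of $R$ between distinct pairs has an odd number of entries $-1$. The block from any pair $(e_a,f_{a'})$ to a different pair $(e_b,f_b)$ with $b\ge4$ is
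\[
\begin{pmatrix}C_{ab}&C_{ab}\\C_{a'b}&-C_{a'b}\end{pmatrix},
\]
which has this property. In $R_0$, the block from each of the first three pairs to the cyclically next one is $\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$. Exactly one of its entries is changed in $R$, because $i,j,k$ lie one in each of these pairs.

Let $O$ act on every pair by $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, so that $O$ is symmetric and orthogonal, and put $S'=ORO$. The diagonal blocks of $R$ are simply negated. Every other entry of $S'$ is half the sum of four signs with product $-1$, and so equals $\pm1$. Thus $S'$ is the matrix of a tournament, with $E'=OFO$. The vector $z$ has exactly one non-zero coordinate in each pair, equal to $\pm\sqrt2$, so $x=Oz$ has entries $\pm1$.

Add a vertex with column $x$. By \eqref{eq:add}, the resulting tournament on $n=2m+1$ vertices has
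\[
\|E\|^2=96(m-2)-128(m-3)+3(n-1)(n-2)=3(n-1)(n-2)-32(m-6).
\]
By Lemma \ref{lem:deg}(a), it has $\frac1{96}(n-1)(n-2)(n^2-9)+m-6$ diamonds.
\end{proof}

\section{Open questions}\label{sec:open}

We have not removed the hypothesis from Theorem \ref{thm:main}(b). One obstacle is Lemma \ref{lem:t}(b). When $\|E\|$ is large, we cannot exclude an optimal tournament having a non-diamond $Q$ with $t(Q)=0$, and such a set could be added to $\cH_T$ without creating a copy of $\cF$. Our argument also gives no explicit threshold for $n$.

\begin{question}
Is $\ex(n)=\delta(n)$ for every $n$? Is the design associated with $\mathrm M_{11}$ the only $\cF$-free hypergraph with $\beta(n)$ hyperedges that does not come from a tournament?
\end{question}

Determining $\delta(n)$ for every $n$ would decide Seberry's conjecture. Even assuming that conjecture, the value for $n\equiv1\pmod4$ remains unknown. In that case $32(\beta(n)-\ex(n))/n^2$ lies between $4-\sqrt5-o(1)$ and $3$, and Theorem \ref{thm:counter} improves only a lower-order term.

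\begin{question}
Is there a constant $c<3$ such that, for infinitely many $n\equiv1\pmod4$, some tournament on $n$ vertices has $\|E\|^2\le cn^2$?
\end{question}

\end{document}
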